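# The Oldest Twin in the Vicinity of Rotating Black Holes

Claude

*Autonomous unpublished manuscript*

**Keywords:** relativity, twin paradox, Kerr black holes, conjugate points, cut locus

## Abstract

In flat spacetime the inertial twin is always the oldest. Near a rotating black hole many free-fall paths can join two events, and a recent numerical study proposed that the smallest azimuthal distance gives the greatest proper time. Here we treat the problem analytically, for every spin $0\le a\le M$ and throughout the exterior, including the ergoregion. We prove that an off-axis event is joined to any later circle about the axis by exactly one timelike geodesic that has zero axial angular momentum and avoids the axis. This geodesic has no conjugate points and is strictly longer than every other path to the circle. The greatest proper time at a given azimuthal distance falls strictly on either side of the azimuthal distance of this geodesic, until paths through the axis take over. For every nonzero spin, the rule of minimal azimuthal distance can be wrong by arbitrarily many revolutions. We also determine the timelike cut locus of every event on the axis.

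## 1. Introduction

The twin paradox has a complete answer in special relativity. Two timelike-separated events are joined by one inertial worldline, and every other traveller between them ages less [1]. Gravity removes both parts of this statement. There may be several geodesics, and an accelerated twin may be older than a freely falling one [2–5].

Deciding which twin is oldest is therefore a global problem. Sokołowski and Golda [6,7] found conjugate points and globally maximal segments for radial and circular geodesics in static, spherically symmetric spacetimes. They also stressed that no general procedure is available. In the Kerr exterior, Flores and Sánchez [8] established the existence of connecting geodesics, and Bozza [9] mapped the caustics of light rays. The closest work to ours is that of Bai and Lewis [10], who compared trajectories numerically for two pairs of events at $a=0.9M$. They proposed that proper time decreases with the azimuthal distance $|\Delta\phi|$ and that prograde motion beats retrograde motion at equal distance. They also concluded that only the geodesic of least azimuthal distance is free of conjugate points.

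Here we replace these observations by theorems that hold for all spins. The main step is to show that the quotient of the Kerr exterior by its rotations has no timelike conjugate points. It follows that a unique geodesic with zero axial angular momentum plays the role of the inertial twin. Azimuthal distance then ranks the best paths on each side of this geodesic, provided it is measured from the geodesic and not from zero. The prograde advantage holds for these best paths, but the other two proposals of [10] are false in general.

Our method uses Carter's separation of variables [11] and Bażański's idea of obtaining Jacobi fields by varying the constants of motion [12]. Signs of separated integrals were used to locate cut points on ellipsoids by Itoh and Kiyohara [13]. Our global step adapts the Lorentzian Cartan–Hadamard argument [14, Theorem 11.16].

Section 2 describes the intended readership. Section 3 develops the equations of motion and the Jacobi field analysis, and Section 4 derives the ranking of paths. Section 5 discusses teaching, and Section 6 concludes. The estimates are proved in the appendices.

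## 2. Educational Framework

The results can be read at two levels. Beginning students need only the metric and the idea of frame dragging to understand the statements. Advanced students can follow the proofs using Jacobi fields, Sturm comparison and basic causality theory. The learning outcomes are:

- **LO1:** Identify the Kerr analogue of the inertial twin.
- **LO2:** Compare paths using azimuthal distance measured from that twin.
- **LO3 (Advanced):** Pass from the absence of conjugate points to a global maximum of proper time.

## 3. Mathematical Structure

### 3.1 Equations of Motion and Reparametrisation

We use geometrised units with $M=1$ and $0\le a\le1$, and work in the region $r>r_+=1+\sqrt{1-a^2}$. Define

$$
\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2r+a^2,\qquad s=\sin^2\theta,\qquad d\rho=\frac{dr}{\sqrt\Delta},
$$

$$
U=\frac{(r^2+a^2)^2}{\Delta},\qquad Z=\frac{2r(r^2+a^2)}{\Delta},\qquad \alpha=U-a^2s=Z+\Sigma .
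$$

In the frame of zero angular momentum observers [15], the Kerr metric is

$$
ds^2=h+\frac{\alpha\Delta s}{\Sigma}\,(d\phi-\omega\,dt)^2,\qquad
h=\Sigma\left(-\frac{dt^2}{\alpha}+d\rho^2+d\theta^2\right),\qquad
\omega=\frac{2ar}{\alpha\Delta}. \tag{1}
$$

A *path* means a future-directed causal curve, and its length is its proper time. Dropping $\phi$ turns a Kerr path into a path of $h$ that is at least as long. Away from the axis, the lengths agree exactly when $d\phi=\omega\,dt$. The geodesics of $h$, lifted by this rule, are the Kerr geodesics with axial angular momentum $L=0$.

We extend $h$ to all real $\theta$. The physical region is the *strip* $0\le\theta\le\pi$, whose *walls* $\theta=0,\pi$ represent the axis. Reflection in a wall is an isometry, so a geodesic tangent to a wall stays in it.

Let a timelike geodesic of $h$ have energy $E>0$, and put $\varepsilon=E^2$ and $b=1-\varepsilon$. We use Mino time $\lambda$, defined by $d\tau=\Sigma\,d\lambda$ [16], and denote $d/d\lambda$ by a prime. The equations separate [11]:

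$$
t'=E\alpha,\qquad \rho'^2=\varepsilon U-r^2-a^2-\kappa,\qquad \theta'^2=\kappa+a^2bs. \tag{2}
$$

Here $\kappa$ is a constant, and $\rho''$ and $\theta''$ are half the derivatives of the corresponding right-hand sides with respect to $\rho$ and $\theta$. In particular,

$$
\rho'^2+\theta'^2=\varepsilon\alpha-\Sigma. \tag{3}
$$

### 3.2 Finding Target Trajectories

The *optical metric* $\alpha(d\rho^2+d\theta^2)$ is complete (Appendix A). Hence both $h$ and the Kerr exterior are globally hyperbolic. We use the following standard properties of such spacetimes [14]:

- Any sequence of paths between two compact sets has a subsequence converging uniformly to a path, and length is upper semicontinuous.
- Chronologically related events are joined by a longest path. Every such path is a timelike geodesic, and its length depends continuously on the events.
- No inextendible path stays in a compact set.

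Fix an event $p$ off the axis. Fix also an off-axis circle $\mathcal C$ of constant $(t,r,\theta)$ that contains an event in the chronological future of $p$. For paths from $p$ to $\mathcal C$ we define three suprema, each set to zero if no such path exists:

- $\mathcal T(\psi)$ is the supremum of length over paths that avoid the axis and have $\Delta\phi=\int d\phi=\psi$.
- $\mathcal T_{\rm ax}$ is the supremum over paths that meet the axis.
- $\mathcal T_{\rm eq}(\psi)$, for equatorial $p$ and $\mathcal C$, is the supremum over equatorial paths with $\Delta\phi=\psi$.

**Lemma 1.** *For $\ell>\mathcal T_{\rm ax}$ the set $\{\psi:\mathcal T(\psi)\ge\ell\}$ is compact. If $\mathcal T(\psi)>\mathcal T_{\rm ax}$, the supremum is attained by a timelike geodesic. If $\psi$ is also a local maximum of $\mathcal T$, this geodesic has $L=0$. The same holds for $\mathcal T_{\rm eq}$, with $0$ in place of $\mathcal T_{\rm ax}$.*

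*Proof.* Take off-axis paths whose lengths have lower limit at least $\ell$. A subsequence converges to a path of length at least $\ell$, which must avoid the axis. The values of $\Delta\phi$ therefore converge to that of the limit. This gives compactness and attainment.

Small deformations with fixed endpoints preserve $\Delta\phi$, so the maximiser is a timelike geodesic. Moving its endpoint along $\mathcal C$ by $\delta\psi$ changes its length by $-L\,\delta\psi$ to first order. Hence $L=0$ at a local maximum. The equatorial plane is totally geodesic, so the same argument applies there. ∎

### 3.3 Analytical Jacobi Field Analysis

A *turning point* is a zero of $\rho'$ (radial) or of $\theta'$ (polar). Consider a geodesic of $h$ on which neither $\rho$ nor $\theta$ is constant, so that these zeros are simple. For a segment whose endpoints are not turning points, define the quadratic form

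$$
H(e,k)=\mathrm{f.p.}\!\int\left[\frac{(eU-k)^2}{\rho'^2}+\frac{(k-ea^2s)^2}{\theta'^2}-\frac{e^2\alpha}{\varepsilon}\right]d\lambda . \tag{4}
$$

Each singular term is even about its own turning points, so it has no residue. The finite part, f.p., is the difference between the endpoint values of a meromorphic antiderivative. If two integrands differ by a bounded function, their finite parts differ by its ordinary integral.

**Lemma 2.** *If the endpoints are conjugate for $h$, then $H$ is degenerate. If the segment has no turning point, $H$ is positive definite. If it has exactly one, $H$ takes a positive value.*

*Proof.* By Equation (2), $(\varepsilon,\kappa)$ are local coordinates on the unit velocities at the initial point. Vary them by $(e,k)\ne0$, and compare geodesics at equal $\lambda$. Set $F=\delta\rho/\rho'$ and $G=\delta\theta/\theta'$, which vanish initially. Linearising Equation (2) gives

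$$
F'=\frac{eU-k}{2\rho'^2},\qquad G'=\frac{k-ea^2s}{2\theta'^2},\qquad
\delta t'=\frac{e\alpha}{2E}+E\,(U'F-a^2s'G).
$$

At a conjugate point some such variation is tangent to the geodesic. Thus $F=G$ and $\delta t=E\alpha F$ there. The first condition says $\partial_kH=0$. Integration by parts gives

$$
\delta t=E\,(UF-a^2sG)-\tfrac14E\,\partial_eH,
$$

so the second says $\partial_eH=0$. Hence $(e,k)$ lies in the kernel of $H$.

Next put $A_1=(eU-k)/\rho'$ and $A_2=(k-ea^2s)/\theta'$, so that $e\alpha=\rho'A_1+\theta'A_2$. By the Cauchy–Schwarz inequality and Equation (3), the integrand of $H$ is at least

$$
\frac{\Sigma}{\varepsilon\alpha}\,(A_1^2+A_2^2)>0 .
$$

This proves positivity when there is no turning point. When there is one, choose $(e,k)\ne0$ so that the corresponding numerator vanishes there. The integral is then an ordinary one, and is positive. ∎

**Theorem 1.** *Let a timelike geodesic of $h$ lie in $0<\theta<\pi$, except possibly for its initial point. Then no two of its points are conjugate.*

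*Proof.* For $\varepsilon\ge1$, Appendix A shows that every segment is a longest path, which excludes conjugate points.

Let $\varepsilon<1$, and suppose that a conjugate pair exists. A slightly longer segment then has a variation with positive second variation of length [14, Chapter 10]. This property survives small changes of the segment. We may therefore assume that it lies in the open strip, that $\kappa\ne0$, and that neither $\rho$ nor $\theta$ is constant.

The first conjugate point moves strictly forward with the initial point, because the index form is definite on proper subintervals. Turning points are isolated, so we can choose a conjugate pair neither of which is a turning point. By Lemma 2, $H$ is degenerate on the segment between them.

Appendices B ($\kappa>0$) and C ($\kappa<0$) prove the following:

1. The segment has at most two turning points.
2. If it has one, $H$ takes a negative value.
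3. If it has two, $H$ is negative definite.

Together with Lemma 2, these show that $H$ is positive definite, indefinite or negative definite when there are zero, one or two turning points, respectively. A form in two variables is nondegenerate in each of these cases, which is a contradiction. ∎

## 4. Results

### 4.1 The Reference Geodesic

**Theorem 2.** *For every $0\le a\le1$, exactly one timelike geodesic from $p$ to $\mathcal C$ has $L=0$ and avoids the axis. It has no conjugate points in the Kerr spacetime, and it is strictly longer than every other path from $p$ to $\mathcal C$.*

*Proof.* We first work with $h$, and for later use we allow $p$ to lie on a wall. Let $D$ be the set of future timelike vectors $v$ at $p$ such that $\exp_p(\sigma v)$ lies in the open strip for $0<\sigma\le1$. This set is open. It is connected because it is preserved by shrinking $v$.

Let $I$ be the part of the open strip in the chronological future of $p$. It consists of the points where $t-t_p$ exceeds the optical distance from $p$, so it is contractible. By Theorem 1, $\exp_p:D\to I$ is a local diffeomorphism.

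We show that this map is proper. Suppose that $v_i\in D$ and $\exp_pv_i\to y\in I$. The corresponding geodesics lie in one compact set, which no inextendible causal geodesic can remain in. Hence a subsequence of the $v_i$ converges to a causal vector $v$ with $\exp_pv=y$.

Null geodesics project to optical geodesics, which minimise distance by Lemma 3 in Appendix A. They therefore never enter $I$, and $v$ is timelike. Its geodesic lies in the closed strip and ends in the open strip. It cannot touch a wall after $p$, since it would then be tangent to that wall and stay in it. Thus $v\in D$.

A proper local diffeomorphism is a covering. Since $I$ is simply connected, $\exp_p:D\to I$ is a diffeomorphism. Each $y\in I$ is therefore reached by exactly one timelike geodesic within the open strip.

Now take a longest path of $h$ from $p$ to $y$ and fold it into the strip by reflections. The folded path has the same length, so it is also a smooth geodesic. It cannot touch a wall after $p$, so it is the geodesic just found. That geodesic is thus the unique longest path within the strip.

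Lifting by $d\phi=\omega\,dt$ and using Equation (1) gives uniqueness and strict maximality in the Kerr spacetime. A short extension of the lifted geodesic still avoids the axis and is still maximal. The geodesic therefore has no conjugate points. ∎

We call this the *reference geodesic*, and write its azimuthal distance as

$$
\psi_0=\int\omega\,dt ,
$$

which is positive when $a>0$. The twin who follows it is older than every other twin who reaches $\mathcal C$, whatever their acceleration, winding or polar motion.

### 4.2 Analysis of Equatorial Motion

Let $p$ and $\mathcal C$ be equatorial. The reference geodesic is then equatorial too, by uniqueness and reflection symmetry.

**Criterion 1.** *Suppose $\psi_0\le\psi_1<\psi_2$ or $\psi_2<\psi_1\le\psi_0$. If $\mathcal T_{\rm eq}(\psi_2)>0$, then $\mathcal T_{\rm eq}(\psi_1)>\mathcal T_{\rm eq}(\psi_2)$.*

*Proof.* Consider the first case, and suppose $\mathcal T_{\rm eq}(\psi_1)\le\mathcal T_{\rm eq}(\psi_2)$. By Lemma 1, the maximum of $\mathcal T_{\rm eq}$ on $[\psi_1,\infty)$ is attained at some $\psi>\psi_1$. This is a local maximum, so it is realised by a geodesic with $L=0$. Theorem 2 forces $\psi=\psi_0$, a contradiction. The second case is the same. ∎

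**Criterion 2.** *If $a>0$, $\psi>0$ and $\mathcal T_{\rm eq}(-\psi)>0$, then $\mathcal T_{\rm eq}(\psi)>\mathcal T_{\rm eq}(-\psi)$.*

*Proof.* Take a longest path with $\Delta\phi=-\psi$, and let $\Omega=\int\omega\,dt>0$ along it. Keep $r(t)$ and $\theta(t)$, and multiply $d\phi-\omega\,dt$ by $(\Omega-\psi)/(\Omega+\psi)$. The new path has $\Delta\phi=\psi$. The factor has modulus less than one, so Equation (1) shows that the new path is strictly longer. ∎

These criteria explain the equatorial example of [10]. On an equatorial geodesic with $L=0$ we have $\rho'^2=\varepsilon Z-br^2$. The function $r^2/Z$ is increasing, so there is no pericentre. Also, $\omega=2a/(r^3+a^2r+2a^2)$ decreases with $r$. If $r_0$ is the smaller endpoint radius and $T$ is the elapsed coordinate time, then

$$
0\le\psi_0\le\frac{2aT}{r_0^3+a^2r_0+2a^2}. \tag{5}
$$

The values $a=0.9$, $r_0=6$ and $T=98$ used in [10] give $\psi_0<0.8$, while the allowed azimuthal distances are odd multiples of $\pi$. The best path therefore has $\Delta\phi=\pi$, and each further revolution in either direction lowers the attainable proper time.

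The rule based on $|\Delta\phi|$ nevertheless fails arbitrarily close to this example. The uniform retrograde half-circle at $r=6$ is timelike, so $\mathcal T_{\rm eq}(\pi)>\mathcal T_{\rm eq}(-\pi)>0$. The function $\mathcal T_{\rm eq}$ is continuous where it is positive, by Lemma 1 and by deforming a maximiser. Hence

$$
\mathcal T_{\rm eq}(\pi+\delta)>\mathcal T_{\rm eq}(-\pi+\delta)
$$

for small $\delta>0$. Of these two geodesics to the same event, the one with the larger azimuthal distance is longer. Near the horizon the failure can be much greater.

**Theorem 3.** *For every $0<a\le1$ and every integer $m\ge1$, there are two equatorial events with the following property. Their unique longest path is free of conjugate points, and it makes at least $m$ more revolutions than another timelike geodesic between them with $\Delta\phi>0$.*

*Proof.* Take an equatorial geodesic $\gamma$ with $L=0$ and $\varepsilon<1$. It rises from the horizon to an apocentre $r_*$ and falls back. As $\varepsilon\to1$, both $r_*$ and the coordinate time between its two passages through $r=4$ tend to infinity.

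Circular motion at $r=4$ with a sufficiently small retrograde angular velocity is timelike. For $\varepsilon$ close to $1$, we can therefore replace the arc of $\gamma$ outside $r=4$ by such a motion, with the same endpoints. We can do so in a way that lowers $\Delta\phi$ by $2\pi m'$ for some integer $m'\ge m$.

Now move the two ends of $\gamma$ towards the horizon. The elapsed time $T$ tends to infinity, and $\psi_0\ge\omega(r_*)T$. Eventually $\psi_0>2\pi m'$. The modified path shows that $\mathcal T_{\rm eq}(\psi_0-2\pi m')>0$, so Lemma 1 supplies a timelike geodesic with that azimuthal distance. By Theorem 2, $\gamma$ is the unique longest path and has no conjugate points. ∎

Thus a geodesic without conjugate points need not have the least azimuthal distance, contrary to the conclusion drawn in [10].

### 4.3 Extension to 3D Motion

In three dimensions a traveller may pass through the axis, where azimuthal distance loses its meaning. This is the only change that the criteria require.

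**Criterion 3.** *Let $p$ and $\mathcal C$ have arbitrary off-axis positions. Suppose $\psi_0\le\psi_1<\psi_2$ or $\psi_2<\psi_1\le\psi_0$. If $\mathcal T(\psi_2)>\mathcal T_{\rm ax}$, then $\mathcal T(\psi_1)>\mathcal T(\psi_2)$. Moreover, if $a>0$, $\psi>0$ and $\mathcal T(-\psi)>\mathcal T_{\rm ax}$, then $\mathcal T(\psi)>\mathcal T(-\psi)$.*

*Proof.* The proofs of Criteria 1 and 2 use only Lemma 1, Theorem 2 and Equation (1), all of which hold for polar motion. ∎

**Corollary 1.** *Let $q\in\mathcal C$ lie in the chronological future of $p$. Either some longest path from $p$ to $q$ meets the axis, or every longest path satisfies $|\Delta\phi-\psi_0|<2\pi$.*

*Proof.* If $\mathcal T_{\rm ax}>0$, it is attained by a path that meets the axis. Rotating the part after the meeting makes this path end at $q$. So if no longest path meets the axis, the maximal length exceeds $\mathcal T_{\rm ax}$. If a longest path then had $|\Delta\phi-\psi_0|\ge2\pi$, Criterion 3 would give a longer path to $q$ with $\Delta\phi$ closer to $\psi_0$ by $2\pi$. ∎

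At most two winding numbers therefore need to be examined, however long the journey.

The *cut point* of a geodesic is the last event up to which it is a longest path from its starting event. For departures from the axis we can find all cut points.

**Corollary 2.** *A timelike geodesic starting on the axis is a longest path exactly until it reaches the opposite half-axis, and indefinitely if it never does. The future timelike cut locus of an event on the axis is the part of the opposite half-axis in its chronological future.*

*Proof.* Every such geodesic has $L=0$. Suppose first that it leaves the axis. By the proof of Theorem 2 and continuity, it is maximal up to its next meeting with the axis. Its rotated copies arrive there with equal length, so it is not maximal beyond that event.

This meeting is on the opposite half-axis. For $\varepsilon\le1$, Equation (2) gives $\theta'^2\ge\kappa>0$, so $\theta$ is monotone. For $\varepsilon>1$, a return to the same wall would give two mirror-image geodesics of the Jacobi metric with common endpoints, contradicting Lemma 3.

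A geodesic along the axis is maximal by Appendix A if $\varepsilon\ge1$. If $\varepsilon<1$, each of its segments is a limit of segments that leave the axis monotonically, and so is again maximal. Finally, every event of the opposite half-axis in the chronological future is reached by a longest geodesic, and is then its cut point. ∎

## 5. Pedagogical Implications

At the introductory level, Theorem 2 shows how much of the flat-spacetime rule survives. Free fall alone does not make a twin the oldest, but free fall with zero axial angular momentum does, as long as the axis is avoided. Once the Kerr metric has been introduced, Criterion 2 is a short exercise on frame dragging. Equation (5) and Theorem 3 then show why a correlation seen in a few computed trajectories can fail elsewhere.

In advanced courses, Lemma 2 reduces the search for conjugate points to the study of a $2\times2$ matrix. The proof of Theorem 2 illustrates the further work needed to turn that local information into a global maximum.

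## 6. Conclusion

We have identified the analogue of the inertial twin for every Kerr black hole. It is the unique off-axis geodesic with zero axial angular momentum between an event and a later circle about the axis. The attainable proper time falls strictly on both sides of its azimuthal distance, until paths through the axis take over. This gives a proved and corrected form of the ranking proposed by Bai and Lewis, and shows that their rule of minimal azimuthal distance can fail by any number of revolutions.

The criteria compare the best paths at each azimuthal distance, rather than paths with a prescribed acceleration profile. They do not always decide between the two candidates left by Corollary 1. That would require the cut points of geodesics with $L\ne0$, which we have not determined.

## Appendix A. Geodesics with $\varepsilon\ge1$

**Lemma 3.** *On the plane $r>r_+$, $\theta\in\mathbb R$, the optical metric and the Jacobi metrics $(\varepsilon\alpha-\Sigma)(d\rho^2+d\theta^2)$ with $\varepsilon\ge1$ are complete and nonpositively curved. Each of their geodesics is therefore the unique shortest curve between any two of its points.*

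*Proof.* All these conformal factors are at least $Z\ge2$, and $\int\sqrt Z\,d\rho$ diverges at both ends. This gives completeness.

The curvature is nonpositive when the logarithm of the conformal factor is subharmonic, a property preserved by sums and products of factors. Using $\partial_\rho^2=\Delta\partial_r^2+(r-1)\partial_r$, we find

$$
(\log r)_{\rho\rho}=\frac{r-a^2}{r^2},\qquad
(-\log\Delta)_{\rho\rho}=\frac{2(1-a^2)}{\Delta},
$$

$$
\big(\log(r^2+a^2)\big)_{\rho\rho}=\frac{2\,[a^2\Delta+r(r^2-a^2)]}{(r^2+a^2)^2}.
$$

All three are nonnegative. Hence $Z$ and $U-a^2=Z+r^2$ are log-convex in $\rho$, and $U(\log U)_{\rho\rho}\ge4a^2$. Next,

$$
\alpha^2(\partial_\rho^2+\partial_\theta^2)\log\alpha=(U-a^2s)\big(U_{\rho\rho}-2a^2+4a^2s\big)-U_\rho^2-4a^4s(1-s)
$$

is affine in $s$. At $s=0$ it equals $U^2(\log U)_{\rho\rho}-2a^2U\ge0$. At $s=1$ it equals $(U-a^2)(U_{\rho\rho}+2a^2)-U_\rho^2\ge0$.

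So $\log\alpha$ is subharmonic, and hence so is the logarithm of $\varepsilon\alpha-\Sigma=(\varepsilon-1)\alpha+Z$. The last statement is the Cartan–Hadamard theorem. ∎

The reverse Cauchy–Schwarz inequality shows that every path of $h$ satisfies

$$
d\tau\le E\,dt-\sqrt{(\varepsilon\alpha-\Sigma)(d\rho^2+d\theta^2)}\qquad(\varepsilon=E^2\ge1).
$$

By Equations (2) and (3), equality holds on geodesics of energy $E$, and these project to geodesics of the Jacobi metric (see also [17]). Lemma 3 then shows that they are longest paths.

## Appendix B. Geodesics with $\varepsilon<1$ and $\kappa>0$

In this appendix and the next, $\Lambda$ is the Mino length of the segment, and a star marks values at a turning point. We use two elementary facts.

**Sturm comparison.** If $y''+Vy=0$ with $V\le\nu^2$ and $y(\lambda_*)=0$, then

$$
|y|\ge\frac{|y'_*|}{\nu}\sin\big(\nu|\lambda-\lambda_*|\big)\qquad\text{for }\nu|\lambda-\lambda_*|\le\pi. \tag{6}
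$$

**Finite parts.** Suppose that $y$ is analytic and odd about an interior point $\lambda_*$, that $y'_*\ne0$, and that inequality (6) holds on a segment with $\nu\Lambda<\pi$. Then

$$
\mathrm{f.p.}\!\int\frac{d\lambda}{y^2}\le-\frac{2\nu}{y_*'^2}\cot\frac{\nu\Lambda}{2}<0. \tag{7}
$$

This follows by integrating $\csc^2$ and using $\cot x_1+\cot x_2\ge2\cot\frac12(x_1+x_2)$ for positive $x_1,x_2$ with sum below $\pi$.

In the present case $\theta'^2\ge\kappa$. There is thus no polar turning point, and staying in the strip forces $\Lambda<\pi/\sqrt\kappa$. We must show that there is at most one radial turning point, and that $H$ takes a negative value if there is one.

### B.1 The radial motion

Define

$$
S=\frac1{r^2+a^2},\quad j=2rS,\quad c=(r^2-a^2)S,\quad n=1-j,\quad g=1+\kappa S,\quad N=\sqrt{ng},
$$

and use the inward coordinate $\zeta$ with $d\zeta=-S\,dr$. Then $0<j<1$, $0<c\le1$, $S\le\frac12$ and $c^2+a^2j^2=1$. Also $S_\zeta=j$, $j_\zeta=2c$ and $c_\zeta=-2a^2j$. Equation (2) becomes

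$$
\zeta'^2=\frac{\rho'^2}{U}=\varepsilon-N^2,\qquad \zeta''=-NN_\zeta,\qquad \zeta'''=-V\zeta',\qquad V=NN_{\zeta\zeta}+N_\zeta^2 .
$$

Differentiation gives

$$
\frac{N_\zeta}{N}=-\frac cn+\frac{\kappa j}{2g},\qquad
\kappa-V=\kappa\big[(1-j)(1-c)+3cj\big]-2a^2j, \tag{8}
$$

$$
\frac{N_{\zeta\zeta}}{N}=-a^2-\frac{1-a^2}{n^2}-\frac{\kappa cj}{ng}+\frac{\kappa(c-\kappa a^2S^2)}{g^2}
\le-1-\frac{\kappa c}{g}\left(\frac jn-\frac1g\right). \tag{9}
$$

If $V>\kappa$, Equation (8) gives $\kappa c<\frac23$, and then Equation (9) gives $N_{\zeta\zeta}<0$. Hence

$$
V\le\max(\kappa,N_\zeta^2),\quad\text{and}\quad N_{\zeta\zeta}<0\ \text{ wherever }N_\zeta^2>\kappa .
$$

Equation (8) also gives $N_\zeta\le\kappa j/(2\sqrt g)<\sqrt\kappa$.

Call a radius *steep* if $N_\zeta<-\sqrt\kappa$ there. We have shown that $V\le\kappa$ at every non-steep radius, and that every radius inside a steep one is steep.

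**Lemma 4.** *If the segment has a radial turning point, then $y=\zeta'$ satisfies inequality (6) on it for some $\nu$ with $\nu\Lambda<\pi$. In particular, there is no second turning point, and $\mathrm{f.p.}\int d\lambda/\zeta'^2<0$.*

*Proof.* At a pericentre $N_\zeta>0$, so neither it nor any larger radius is steep. Sturm comparison applies with $\nu=\sqrt\kappa$.

At an apocentre it suffices, by symmetry, to follow the inward motion. Put $\sigma=\lambda-\lambda_*$.

Suppose first that the apocentre is not steep. Take $\nu=\sqrt\kappa$ and $C=\zeta''_*/\nu$, so that $C\le\sqrt\varepsilon$. Sturm comparison gives $\zeta'\ge C\sin\nu\sigma$ until the motion enters the steep region. There $\zeta''>\nu\sqrt{\varepsilon-\zeta'^2}$. Wherever $0<\zeta'\le C\sin\nu\sigma$, this implies $\zeta''>\nu C|\cos\nu\sigma|$. The difference $\zeta'-C\sin\nu\sigma$ therefore cannot become negative.

If the apocentre is steep, take $\nu=|N_\zeta|_*$. Then $|N_\zeta|\ge\nu$ along the whole inward motion, so $\arcsin(\zeta'/\sqrt\varepsilon)\ge\nu\sigma$. Since $\zeta''_*=\nu\sqrt\varepsilon$, this is inequality (6). Since $\zeta'<\sqrt\varepsilon$, it also gives $\nu\sigma<\pi/2$ on each side, and so $\nu\Lambda<\pi$. ∎

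### B.2 A pericentre

The integrand of $H(0,1)$ satisfies

$$
\frac1{\rho'^2}+\frac1{\theta'^2}\le\frac{\rho'^2+\kappa}{\kappa\rho'^2}=\frac{\varepsilon-n}{\kappa\zeta'^2}\le\frac{\varepsilon-n_*}{\kappa\zeta'^2},
$$

because $n$ increases with $r$. The differences between these expressions are bounded, and $\varepsilon>n_*$. Lemma 4 gives $H(0,1)<0$.

### B.3 An apocentre

Put $W=r^2+a^2+\kappa=g/S$. The integrand of $\varepsilon H(1,0)$ is

$$
\frac{W}{\zeta'^2}+a^2s\,\frac{\kappa+a^2s}{\kappa+a^2bs}.
$$

From $\varepsilon=n_*g_*$ we obtain $\kappa+a^2b=\kappa(1-a^2S_*n_*)+a^2j_*\ge j_*(\kappa+a^2)$. The second term increases with $s$, so it is at most $B=a^2/j_*$. Therefore

$$
\varepsilon H(1,0)\le\mathrm{f.p.}\!\int\frac{W+B\zeta'^2}{\zeta'^2}\,d\lambda. \tag{10}
$$

**Case $g_*\le4$.** Since $g\ge g_*$ on the segment, $\zeta'^2\le g_*(j-j_*)$. Also

$$
\frac{j-j_*}{j_*}=(r_*-r)\left(r-\frac{a^2}{r_*}\right)S\le\frac{r_*-r}{2}.
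$$

Thus $B\zeta'^2\le2(r_*-r)\le r_*^2-r^2$, which means $W+B\zeta'^2\le W_*$. Lemma 4 gives $H(1,0)<0$.

**Case $g_*>4$.** Here $n_*=\varepsilon/g_*<\frac14$. For all $r\le r_*$ we then have $n<\frac14$, $j>\frac34$, $g>4$ and $\kappa/g=(1-1/g)/S>\frac32$. Equation (9) gives

$$
-\frac{N_{\zeta\zeta}}{N}\ge\frac32\cdot\frac{11}{16}\cdot\frac cn>\frac cn .
$$

In particular $N_\zeta<0$ throughout, and Equation (8) gives $N_\zeta^2\le gc^2/n$.

The identity $c^2+a^2j^2=1$ implies $acj\le\frac12$. Hence $a^2c\le\frac23$ and $Bc\le\frac89$. Since $W\ge2g$, we obtain

$$
2BN_\zeta^2\le\frac{2gc}{n}\le\frac{W|N_{\zeta\zeta}|}{N}.
$$

Together with $W_\zeta<0$, this shows that $\big(W+B(\varepsilon-N^2)\big)/|N_\zeta|$ does not increase with $\zeta$. It is therefore largest at the apocentre.

Write $\zeta'=\sqrt\varepsilon\sin\chi$ with $|\chi|<\pi/2$, so that $\chi'=|N_\zeta|$. The right side of Equation (10) is at most a positive constant times

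$$
\mathrm{f.p.}\!\int\frac{d\chi}{\sin^2\chi}=-\cot|\chi_{\rm start}|-\cot|\chi_{\rm end}|<0. \tag{11}
$$

Again $H(1,0)<0$.

## Appendix C. Geodesics with $\varepsilon<1$ and $\kappa<0$

In this case $a>0$. Since $\theta$ is not constant, $\eta=a^2+\kappa/b$ lies in $(0,a^2)$. Define

$$
X=b(r^2+\eta),\qquad \xi=\frac{X}{\varepsilon Z}=\frac b{2\varepsilon}\cdot\frac\Delta r\cdot\frac{r^2+\eta}{r^2+a^2},
$$

so that $\rho'^2=\varepsilon Z(1-\xi)$. Both variable factors in $\xi$ increase with $r$. The geodesic therefore rises from the horizon to a single apocentre $r_*$, where $\xi=1$, and falls back. By Equation (2), it never meets a wall. Put

$$
\nu=a\sqrt b,\qquad z=\frac r{r_*},\qquad z_0=\frac a{r_*}.
$$

### C.1 Duration and polar motion

We have $\xi\le(\Delta/r)/(\Delta_*/r_*)$. The function $\Delta/r$ is convex and vanishes at $r_+\ge a$, so

$$
1-\xi\ge\frac{r_*-r}{r_*-r_+}\ge\frac{1-z}{1-z_0}. \tag{12}
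$$

The same bound on $\xi$ gives

$$
r'^2=\Delta X\left(\frac1\xi-1\right)\ge br^2(r_*-r)\left(r-\frac{a^2}{r_*}\right).
$$

For $u=1/r$, this reads $u'^2\ge\nu^2(u-1/r_*)(r_*/a^2-u)$. Integrating over $1/r_*\le u<1/a$ on each side of the apocentre yields

$$
\frac{\nu\Lambda}2<2\arctan\sqrt{z_0}<\frac\pi2,\qquad \cot\frac{\nu\Lambda}2>\frac{1-z_0}{2\sqrt{z_0}} .
$$

The polar motion satisfies $\theta''=\frac12\nu^2\sin2\theta$ and $\theta'''=\nu^2\theta'\cos2\theta$. By Sturm comparison, the whole geodesic has at most one polar turning point. If the segment contains it, inequality (7) gives

$$
\mathrm{f.p.}\!\int\frac{d\lambda}{\theta'^2}\le-\frac{8}{\nu^3}\cot\frac{\nu\Lambda}2<-\frac{4(1-z_0)}{\nu^3}. \tag{13}
$$

### C.2 A monotone weight

Write $\xi=\cos^2\chi$, where $\chi$ increases through $0$ at the apocentre and $|\chi|<\pi/2$. Then $\rho'=-\sqrt X\tan\chi$ and $\chi'=\frac12\sqrt X(\log\xi)_\rho$. Put $w=X/\chi'$, which is a function of $r$.

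**Lemma 5.** *The function $w/r$ is nondecreasing in $r$.*

*Proof.* Let $\delta=\Delta/(r-a)^2=1-2(1-a)r/(r-a)^2$. This is nondecreasing and lies in $(0,1]$. Direct calculation gives

$$
\frac{2\sqrt b\,r}{w}=\frac{f_1}{\sqrt\delta}+f_2\sqrt\delta,
$$

where

$$
f_1=\frac{r+a}{\sqrt{r^2+\eta}},\qquad f_2=\frac{2(a^2-\eta)Y}{(r^2+\eta)^{3/2}},\qquad Y=\frac{r^2(r-a)}{r^2+a^2}.
$$

We have $0\le f_2\le f_1$ and $\partial_rf_1=-(ar-\eta)/(r^2+\eta)^{3/2}\le0$. Also

$$
\partial_rY-\frac{3rY}{r^2+\eta}\le\frac{r^2}{r^2+a^2}+\frac{r(r-a)(2a^2-3r^2)}{(r^2+a^2)^2}\le\frac r{2a}.
$$

Since $(a^2-\eta)r/a\le ar-\eta$, it follows that $\partial_rf_2\le-\partial_rf_1$. The derivative of $2\sqrt b\,r/w$ is therefore

$$
\frac{\partial_rf_1+\delta\,\partial_rf_2}{\sqrt\delta}-\frac{(f_1-\delta f_2)\,\partial_r\delta}{2\delta^{3/2}}\le0 .\qquad∎
$$

### C.3 The sign of $H$

Make the invertible substitution $e=\varepsilon bx$, $k=y-\varepsilon\kappa x$. Then

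$$
eU-k=\varepsilon x(Z-\rho'^2)-y,\qquad k-ea^2s=y-\varepsilon x\theta'^2 .
$$

Using $\rho'^2+\theta'^2=Z-b\alpha$, the integrand of $H$ becomes

$$
\frac{(\varepsilon xZ-y)^2}{\rho'^2}-\varepsilon x^2(Z+b\Sigma)+\frac{y^2}{\theta'^2}
=\frac{(xX-y)^2}{X(1-\xi)}-\frac{y^2}X+\frac{y^2}{\theta'^2}-\varepsilon bx^2\Sigma. \tag{14}
$$

Suppose first that the segment contains the apocentre. The first term on the right equals $w(x-y/X)^2\chi'/\sin^2\chi$. For $w<w_*$, maximising over $x$ gives

$$
w\left(x-\frac yX\right)^2-w_*\left(x-\frac y{X_*}\right)^2\le y^2\left(\frac1X-\frac1{X_*}\right)^2\frac{ww_*}{w_*-w}.
$$

Hence the first two terms on the right of Equation (14) are together at most

$$
w_*\left(x-\frac y{X_*}\right)^2\frac{\chi'}{\sin^2\chi}+\frac{y^2}X\left[\frac{(1-X/X_*)^2}{(1-w/w_*)(1-\xi)}-1\right]. \tag{15}
$$

The first part has a nonpositive finite-part integral, by Equation (11).

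For the second part, we have $1-X/X_*\le1-z^2$, and Lemma 5 gives $1-w/w_*\ge1-z$. With Equation (12), the bracket is at most $(1+z)^2(1-z_0)-1$. Where this is positive, use $X\ge br^2$ and put $v=a/r$. The second part of (15) is then at most

$$
\frac{y^2}{\nu^2}\big[(1-z_0)(v+z_0)^2-v^2\big]\le\frac{y^2}{\nu^2}\,z_0(1-z_0),
$$

since the quadratic in $v$ is largest at $v=1-z_0$. The final bound also holds trivially where the bracket is nonpositive. As $\nu\Lambda<\pi$ and $z_0<1$, we conclude that

$$
H\le y^2\left[\frac{\pi(1-z_0)}{\nu^3}+\mathrm{f.p.}\!\int\frac{d\lambda}{\theta'^2}\right]-\varepsilon bx^2\!\int\Sigma\,d\lambda .
$$

Taking $y=0$ gives a negative value of $H$. If the segment also contains a polar turning point, Equation (13) makes the bracket negative, and $H$ is negative definite.

It remains to treat a segment with a polar turning point but no apocentre. Extend it just past the apocentre, so that the form $H_{\rm ext}$ of the extended segment is negative definite. Choose $(e,k)\ne0$ with $eU(r_*)=k$. On the added part the integrand is regular and positive, as in Lemma 2. Hence $H(e,k)<H_{\rm ext}(e,k)<0$.

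This completes the proof of statements 1–3 in Theorem 1.
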